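\documentclass[11pt]{amsart}
\usepackage{amssymb}
\evensidemargin\oddsidemargin

\newtheorem*{Theo}{Theorem}
\newtheorem*{Coro}{Corollary}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemm}{Lemma}
\theoremstyle{definition}
\newtheorem{Rq}{Remark}

\def\a{\alpha}
\def\lb{\lambda}
\def\Ka{K_\a}
\def\Kt{K_\a^\tau}
\def\E{{\mathcal E}}
\def\rl{{\mathbb R}}
\def\ii{{\rm i}}
\def\TP{{\rm TP}}
\def\STP{{\rm STP}}
\def\SR{{\rm SR}}
\def\PF{{\rm PF}}

\begin{document}

\title{Total positivity of the powers of a Cauchy kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact order of total positivity of the kernel $(x^2+2\cos(\pi\a)xy+y^2)^{-\tau}$ for all $\tau>0$ and $\a\in[0,1)$, extending results of Simon for $\tau=1$. The order is read from the signs of Gegenbauer polynomials, and total positivity is always strict. For $\tau=1$ and $\a\le 1/n$, we also show that the Izergin-Korepin polynomial of size $n$ is Schur positive in one set of variables, and we prove two conjectures of Simon on a related band matrix. An application is given to the Cauchy semi-group with drift in $\rl^d$.
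\end{abstract}

\maketitle

\section{Introduction}

The minors of order $m$ of a real kernel $K$ on the square of an interval are the determinants
$$\det\,[K(x_i,y_j)]_{1\le i,j\le m},\qquad x_1<\dots<x_m,\quad y_1<\dots<y_m.$$
We write $K\in\TP_n$ (total positivity of order $n$) when all minors of order at most $n$ are non-negative, and $K\in\STP_n$ when they are positive. We write $K\in\SR_n$ (sign-regularity) when, for each $m\le n$, no two minors of order $m$ have opposite signs. The index $\infty$ means that the property holds for every $n$. A function $f$ on $\rl$ is a P\'olya frequency function of order $n$, or $f\in\PF_n$, when $f(x-y)$ is $\TP_n$. Our reference for these notions is \cite{K}.

In \cite{S1}, Simon studied the kernel
$$\Ka(x,y)\;=\;\frac{1}{x^2+2\cos(\pi\a)xy+y^2},\qquad x,y>0,\quad \a\in[0,1).$$
He showed that it is $\STP_\infty$ for $\a\in\{0,1/2,1/3,\dots\}$. For the other values of $\a$, he showed that $\SR_n$ forces $\a<1/n$ and that $\STP_n$ holds for $\a\le 1/n\wedge 1/(n^2-n-6)_+$. He later proved in \cite{S2} that $\a<1/n$ implies $\TP_n$, leaving strictness aside. That proof uses the fact that $\Ka$ describes the quotient of two positive stable random variables.

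Here we treat all the powers $\Kt$ with $\tau>0$. (Negative powers are never $\TP_2$.) Set $\theta=\pi\a$ and expand
\begin{equation}\label{gen}
(1+2z\cos\theta+z^2)^{-\tau}\;=\;\sum_{k\ge0}c_kz^k,\qquad c_k=(-1)^kC_k^\tau(\cos\theta),
\end{equation}
where $C^\tau_k$ is the Gegenbauer polynomial. Delete the zero terms from the sequence $(c_k)$. Let $N=N(\tau,\a)\le\infty$ be the supremum of those $n$ for which the first $n$ remaining terms alternate in sign. We will show that $N$ is the order of total positivity of $\Kt$.

For $\tau=1$ we also obtain a finer positivity property. Let $X=(x_1,\dots,x_n)$ and $Y=(y_1,\dots,y_n)$, set $V_X=\prod_{i<j}(x_j-x_i)$, and consider the Izergin-Korepin polynomial
$$Z_\a(X,Y)\;=\;\frac{\det[\Ka(x_i,y_j)]}{V_XV_Y\prod_{i,j}\Ka(x_i,y_j)}\cdot$$
Put $U_k=\sin(k\theta)/\sin\theta$, with $U_k=k$ if $\a=0$, and $P(z)=\prod_j(z+y_j)=\sum_{j=0}^np_jz^j$. Let $B_\a(Y)$ be the $n\times(2n-1)$ band matrix with entries
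$$B(i,k)\;=\sum_{\substack{0\le l<i\le j\le n\\ j+l=k}}p_j\,p_l\,U_{j-l},\qquad 1\le i\le n,\quad 1\le k\le 2n-1.$$
For $Y=(1,\dots,1)$, this is the matrix $B_{\a,n}$ of Section 5.2 in \cite{S1}.

\begin{Theo} Let $\tau>0$ and $\a\in[0,1)$.

\smallskip\noindent
{\em (a)} One has
$$\Kt\in\STP_\infty\;\Leftrightarrow\;\Kt\in\SR_\infty\;\Leftrightarrow\;\a\in\{0,1/2\},\ \mbox{ or }\ \tau=1\mbox{ and }\a\in\{1/3,1/4,\dots\}.$$
{\em (b)} For every $n\ge2$, one has
$$\Kt\in\STP_n\;\Leftrightarrow\;\Kt\in\TP_n\;\Leftrightarrow\;\Kt\in\SR_n\;\Leftrightarrow\;n\le N(\tau,\a).$$
{\em (c)} Let $n\ge2$ and $Y\in(0,\infty)^n$. All minors of $B_\a(Y)$ are non-negative if and only if $\a\le1/n$. In this case $Z_\a(X,Y)$ is a non-negative combination of the Schur polynomials $s_\nu(X)$ with $n-1\ge\nu_1\ge\dots\ge\nu_n\ge0$. If $0<\a<1/n$, all these coefficients and all $n\times n$ minors of $B_\a(Y)$ are positive.
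\end{Theo}

Part (b) gives a sharp threshold. Let $\xi_n$ be the largest root of $C_n^\tau$. By Proposition \ref{PN} below, $\Kt$ is $\STP_n$ whenever $\cos(\pi\a)\ge\xi_{n-1}$. Below this value it is not $\SR_n$, except possibly at the points $\xi_1,\dots,\xi_{n-2}$, where the definition of $N$ decides. For $\tau=1$ the order at these points is infinite, but Part (a) shows that for any other exponent this happens only at $\xi_1=0$. For instance, if $\tau=1/2$ and $\cos(\pi\a)=\xi_2=1/\sqrt3$, the signs of $c_0,\dots,c_6$ are $+,-,0,+,-,+,+$. The order is then $5$, whereas it is $2$ or $3$ at all nearby values of $\a$.

The role of the largest roots for $\tau=1$ is pointed out in Remark 2 of \cite{S2}, so that the threshold $\xi_{n-1}$ is the natural guess. Its necessity follows from the asymptotic method of \cite{S1,S2}, and the main point is sufficiency. For this we prove a criterion, Proposition \ref{Pkey}, which shows that $n-1$ small poles of a Laplace transform compensate for any number of larger zeroes, provided each zero comes with a smaller pole of its own. For $\tau=1$, Part (b) includes the strictness conjectured in the introduction of \cite{S1}.

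Part (c) has an independent proof, based on Routh's algorithm. With Remark \ref{R0} for the endpoint $\a=0$, it establishes Conjectures 2 and 3 of \cite{S1}, which concern the case $Y=(1,\dots,1)$. (We follow the numbering of the arXiv versions of \cite{S1,S2}.) The three parts are proved in Sections 2, 3 and 4, and Section 5 lists what we could not settle.

The papers \cite{S1,S2} originate in Karlin's question on the total positivity of stable semi-groups in space-time. In this direction, consider the Cauchy semi-group in $\rl^d$ with drift $v$, whose density is
$$q_v(t,z)\;=\;\frac{\Gamma(\frac{d+1}{2})}{\pi^{(d+1)/2}}\,\frac{t}{(t^2+|z-tv|^2)^{(d+1)/2}}\cdot$$
The following is deduced in Section 6. The cases $d=1$ and $v=0$ are covered by \cite{S2}.

\begin{Coro} Let $e$ be a unit vector and define $\a\in(0,1)$ by $\cos(\pi\a)=-\langle v,e\rangle/\sqrt{1+|v|^2}$. The kernel $(t,r)\mapsto q_v(t,re)$ is $\TP_n$ on $(0,\infty)^2$ if and only if $n\le N(\frac{d+1}{2},\a)$. For $d\ge2$, it is $\TP_\infty$ if and only if $\langle v,e\rangle=0$.
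\end{Coro}

\section{Proof of part {\rm (a)}}

This part follows from Part (b), which is proved independently in the next section, and from the second assertion below. We set $\xi_0=-1$ and abbreviate $C_k=C_k^\tau(\cos\theta)$.

\begin{Prop}\label{PN}
{\em (i)} If $\cos\theta\ge\xi_{n-1}$ then $N\ge n$, and if $\xi_{n-1}<\cos\theta<\xi_n$ then $N=n$.

{\em (ii)} One has $N=\infty$ if and only if $\a\in\{0,1/2\}$, or $\tau=1$ and $1/\a$ is an integer.
\end{Prop}

\begin{proof}
(i) The roots of consecutive orthogonal polynomials interlace. Hence $C_0,\dots,C_{n-1}$ are positive if $\cos\theta>\xi_{n-1}$, and $C_n<0$ if moreover $\cos\theta<\xi_n$. If $\cos\theta=\xi_{n-1}$, then $C_0,\dots,C_{n-2}$ are positive and $C_{n-1}=0$. The three-term recurrence gives $C_n<0$, so that $c_{n-2}c_n<0$ and $N\ge n$.

(ii) For $\a=0$ and $\a=1/2$, the function (\ref{gen}) is $(1+z)^{-2\tau}$ and $(1+z^2)^{-\tau}$ respectively, and $N=\infty$. For $\tau=1$ one has $C_k=U_{k+1}$. If $1/\a$ is an integer, this sequence has isolated zeroes, keeps its sign between them and changes sign across each of them, so that $N=\infty$. If $1/\a$ is not an integer, then $N=\lfloor1/\a\rfloor$.

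It remains to show that $N=\infty$ and $0<\theta<\pi$ imply $(1-\tau)\cos\theta=0$. We use Darboux's expansion, see Section 8.21 in \cite{Sz}: with $\psi_k=(k+\tau)\theta-\tau\pi/2$,
\begin{equation}\label{Darb}
C_k\;=\;\frac{2\,(\tau)_k}{k!\,(2\sin\theta)^\tau}\left(\cos\psi_k+\frac{\tau(1-\tau)}{2k\sin\theta}\,\sin(\psi_k-\theta)+O(k^{-2})\right).
\end{equation}
Every block of $\lceil2\pi/\theta\rceil+1$ consecutive integers contains an index with $\cos\psi_k\ge\cos(\theta/2)$ and an index with $\cos\psi_k\le-\cos(\theta/2)$. So $C_k$ takes both signs in every remote block. Since $N=\infty$ excludes $C_kC_{k+1}<0$, every remote block meets the set $I=\{k:C_k=0\}$. Hence there is $m\ge1$ such that $k,k+m\in I$ for infinitely many $k$.

By (\ref{Darb}), $\cos\psi_k\to0$ along $I$, and therefore $\sin(m\theta)=\sin(\psi_{k+m}-\psi_k)$ is zero. Thus $\cos\psi_k$ takes finitely many values, and it vanishes for all large $k\in I$. For these $k$ one has $\sin(\psi_k-\theta)=\pm\cos\theta$, and (\ref{Darb}) gives $(1-\tau)\cos\theta=O(1/k)$.
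\end{proof}

\section{Proof of part {\rm (b)}}

One has $\Kt(e^x,e^y)=e^{-\tau(x+y)}g(x-y)$, where
$$g(x)\;=\;(2\cosh x+2\cos\theta)^{-\tau}$$
is a real-analytic Schwartz function. It is therefore enough to show that $g(x-y)$ is $\STP_n$ for $n\le N$, and that it is not $\SR_{N+1}$ if $N<\infty$.

For a smooth real function $f$, set $\Delta_0[f]=1$ and
$$\Delta_k[f]\;=\;\det\big[(-1)^jf^{(i+j)}\big]_{0\le i,j<k}.$$
Let $\E_n$ be the set of real Schwartz functions for which $\Delta_1[f],\dots,\Delta_n[f]$ are positive everywhere. This set is invariant under $f(x)\mapsto f(-x)$. By Karlin's criterion, Theorem 2.2.6 in \cite{K},
\begin{equation}\label{ETP}
f\in\E_n\;\Rightarrow\;f(x-y)\in\STP_n.
\end{equation}
In the other direction, $\Delta_k[f](x)$ is a limit of minors of order $k$ of $f(x-y)$ divided by positive Vandermonde factors. The same holds for the determinants obtained by letting only some of the points coalesce.

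\subsection{The necessary condition}

Suppose $N<\infty$. By (\ref{gen}), we can write $g(x)=\sum_{l\ge1}\beta_le^{-\rho_lx}$ for $x>0$, where the $\beta_l$ are the non-zero terms of $(c_k)$ and $\rho_1<\rho_2<\cdots$ are the corresponding numbers $\tau+k$. The Cauchy-Binet formula gives
$$\Delta_k[g](x)\;\sim\;(-1)^{k(k-1)/2}\,\beta_1\cdots\beta_k\prod_{i<j\le k}(\rho_j-\rho_i)^2\;e^{-(\rho_1+\dots+\rho_k)x},\qquad x\to+\infty.$$
The sign of $\beta_l$ is $(-1)^{l-1}$ for $l\le N$ but not for $l=N+1$. Hence $\Delta_{N+1}[g]$ is eventually negative, and some minor of order $N+1$ is negative. On the other hand, the minor with $x_i=y_i=iL$ tends to $g(0)^{N+1}>0$ as $L\to\infty$. So $g(x-y)$ is not $\SR_{N+1}$.

\subsection{A criterion for finite order}

Write $D=d/dx$. For $a>0$, the inverse of $D+a$ on the Schwartz space is
$$R_af(x)\;=\;\int_0^\infty e^{-au}f(x-u)\,du.$$
It preserves $\PF_n$ by the composition formula, Lemma 3.1.1 in \cite{K}, since $e^{-ax}{\bf 1}_{\{x\ge0\}}$ is $\PF_\infty$.

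\begin{Lemm}\label{Lsm}
Let $f\in\PF_n$ be a non-zero Schwartz function, $a>0$ and $1\le k\le n$. Then $\Delta_k[R_af]>0$ everywhere in each of the following cases:

{\em (i)} $\Delta_k[f]>0$ everywhere;

{\em (ii)} $f$ is real-analytic and $\Delta_{k-1}[f]>0$ everywhere.

\noindent In particular, $R_a$ preserves $\E_n$.
\end{Lemm}

\begin{proof}
Fix $x$ and let ${\bf f}$ be the column $(f,f',\dots,f^{(k-1)})$. Column operations based on $(D+a)R_af=f$ give $\Delta_k[R_af](x)=\int_0^\infty e^{-au}J(u)\,du$, where
$$J(u)\;=\;\det\big[{\bf f}(x),-{\bf f}'(x),\dots,(-1)^{k-2}{\bf f}^{(k-2)}(x),\,{\bf f}(x-u)\big].$$
This determinant arises from minors of the kernel by letting all $x_i\to x$ and $y_1,\dots,y_{k-1}\to0$, with $y_k=u$. Hence $J\ge0$ on $(0,\infty)$, and we need only check that it does not vanish identically.

In case (i), $J(u)\sim\Delta_k[f](x)\,u^{k-1}/(k-1)!$ as $u\to0$. In case (ii), $J(u)$ is a linear combination of the $f^{(i)}(x-u)$, in which $f^{(k-1)}(x-u)$ has coefficient $\Delta_{k-1}[f](x)\ne0$. If $J$ vanished on $(0,\infty)$, then by analyticity $f$ would solve a non-trivial linear differential equation with constant coefficients on $\rl$. Taking Fourier transforms would give $f=0$. The last assertion follows from (i) and (\ref{ETP}).
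\end{proof}

The next identity is classical: it is the Christoffel-Darboux formula written with Hankel determinants, and also a form of the discrete Toda equation. We include the short proof.

\begin{Lemm}\label{Lid}
For $F$ smooth, set $F_\lb=(D+\lb)F$ and $F_{\lb\mu}=(D+\lb)(D+\mu)F$. For every $n\ge2$,
$$\Delta_n[F_\lb]\,\Delta_{n-1}[F_\mu]\;=\;\Delta_n[F_\mu]\,\Delta_{n-1}[F_\lb]\,+\,(\lb-\mu)\,\Delta_n[F]\,\Delta_{n-1}[F_{\lb\mu}].$$
\end{Lemm}

\begin{proof}
We may replace $\Delta_k[f]$ by $\delta_k[f]=\det[f^{(i+j)}]_{0\le i,j<k}$, which multiplies the three terms by the same sign. Let $u,v$ and $q_j$ be the columns formed by the derivatives of order $0,\dots,n-1$ of $F_\lb,F_\mu$ and $D^jF_{\lb\mu}$. Set $q=q_{n-2}$ and $e=(0,\dots,0,1)$, and for two columns $a,b$ put $[a,b]=\det[a,q_0,\dots,q_{n-3},b]$. Triangular column operations yield
\begin{gather*}
\delta_n[F_\lb]=[u,q],\qquad \delta_n[F_\mu]=[v,q],\qquad (\lb-\mu)\,\delta_n[F]=(-1)^n[u,v],\\
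\delta_{n-1}[F_\lb]=[u,e],\qquad \delta_{n-1}[F_\mu]=[v,e],\qquad \delta_{n-1}[F_{\lb\mu}]=(-1)^n[q,e].
\end{gather*}
The claim is now the Pl\"ucker relation $[u,q][v,e]=[v,q][u,e]+[u,v][q,e]$.
\end{proof}

\begin{Prop}\label{Pkey}
Let $n\ge1$, $m\ge0$ and $h\in\E_n$. Let $a_1,\dots,a_{n-1}$ and $\mu_1,\dots,\mu_m$ be positive, and suppose $\lb_k\ge\max(\mu_k,a_1,\dots,a_{n-1})$ for $k=1,\dots,m$. Then
$$f_m\;=\;\Big(\prod_{k=1}^m(D+\lb_k)R_{\mu_k}\Big)R_{a_1}\cdots R_{a_{n-1}}h\;\in\;\E_n.$$
\end{Prop}

\begin{proof}
All these operators commute. We use induction on $n$ and, for fixed $n$, on $m$. The case $n=1$ holds because $(D+\lb)R_\mu={\rm Id}+(\lb-\mu)R_\mu$ preserves positivity. The case $m=0$ follows from Lemma \ref{Lsm}.

Let $n\ge2$ and $m\ge1$, and set $\lb=\lb_m$, $\mu=\mu_m$ and $F=R_\mu f_{m-1}$. We examine the four functions of Lemma \ref{Lid}.
\begin{itemize}
\item $F_\mu=f_{m-1}\in\E_n$ by induction on $m$, and hence $F\in\E_n$ by Lemma \ref{Lsm}.
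\item $F_\lb=f_m\in\E_{n-1}$, by the statement of order $n-1$ applied to the function $R_{a_{n-1}}h$.
\item $F_{\lb\mu}=(D+\lb)f_{m-1}\in\E_{n-1}$, by the statement of order $n-1$ applied to $h$ with $\mu_m$ replaced by $a_{n-1}$. This is allowed since $\lb\ge a_{n-1}$.
\end{itemize}
As $\lb\ge\mu$, Lemma \ref{Lid} gives $\Delta_n[f_m]>0$, so that $f_m\in\E_n$.
\end{proof}

\begin{Rq}
For $n=2$, this is closely related to the theorem of Barlow, Marshall and Proschan \cite{BMP} that convolution preserves increasing hazard rates. When poles and zeroes form arithmetic progressions with the same step, it corresponds to Karlin's theorem on the kernels $(x-y)_+^\beta$, which is the key tool in \cite{S2}.
\end{Rq}

\subsection{Gegenbauer functions}

For $s\in{\mathbb C}$ and $0\le u<\pi$, consider
\begin{equation}\label{phi}
\phi_s(u)\;=\;\sum_{j\ge0}\frac{(\tau+s)_j(\tau-s)_j}{j!\,(\tau+1/2)_j}\,\sin^{2j}(u/2).
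\end{equation}
On the set $\Lambda=\{\tau,\tau+1,\dots\}$, this reduces to $\phi_{\tau+k}(u)=C_k^\tau(\cos u)/C_k^\tau(1)$, with $C_k^\tau(1)>0$. Expand $g=(4\cosh^2(x/2)-4\sin^2(\theta/2))^{-\tau}$ in a binomial series, and integrate with the help of the Beta integral $\int_\rl e^{-sx}(2\cosh(x/2))^{-2b}dx=\Gamma(b+s)\Gamma(b-s)/\Gamma(2b)$. This gives the classical formula
\begin{equation}\label{Lap}
\int_\rl e^{-sx}g(x)\,dx\;=\;\frac{\Gamma(\tau+s)\Gamma(\tau-s)}{\Gamma(2\tau)}\,\phi_s(\theta),\qquad|\Re s|<\tau.
\end{equation}

\begin{Lemm}\label{Lz}
The zeroes of $s\mapsto\phi_s(\theta)$ are real and simple, and lie outside $[-\tau,\tau]$. Strictly between any two positive zeroes there is a point of $\Lambda$.
\end{Lemm}

\begin{proof}
There are no zeroes if $\theta=0$, so let $\theta>0$. With $w(u)=\sin^{2\tau}u$, the hypergeometric equation reads $(w\phi_s')'+(s^2-\tau^2)w\phi_s=0$. Hence
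\begin{equation}\label{Green}
w(u)\,(\phi_s\phi_r'-\phi_s'\phi_r)(u)\;=\;(s^2-r^2)\int_0^u\phi_s\phi_rw.
\end{equation}
If $\phi_s(\theta)=0$, the choice $r=\bar s$ shows that $s^2$ is real. Moreover $s^2>\tau^2$, since otherwise all terms of (\ref{phi}) are non-negative. Differentiating (\ref{Green}) in $r$ at $r=s>0$ gives
$$\phi_s\,\partial_s\phi_s'-\phi_s'\,\partial_s\phi_s\;<\;0\qquad\mbox{on }(0,\pi).$$
So for each $u\in(0,\pi)$ the positive zeroes of $s\mapsto\phi_s(u)$ are simple, and $\phi_s'(u)/\phi_s(u)$ tends to $-\infty$ on the left and to $+\infty$ on the right of each of them.

Let $0<\lb<\lb'$ be two zeroes of $\phi_s(\theta)$, and let $\lb''\le\lb'$ be the first zero of $\phi_s(\theta)\phi_s(\pi-\theta)$ after $\lb$. On $(\lb,\lb'')$ the function
$$s\;\mapsto\;\frac{\phi_s'(\theta)}{\phi_s(\theta)}+\frac{\phi_s'(\pi-\theta)}{\phi_s(\pi-\theta)}$$
goes continuously from $+\infty$ to $-\infty$, and so vanishes at some $s$. For this $s$, the two solutions $\phi_s(u)$ and $\phi_s(\pi-u)$ of the differential equation have the same logarithmic derivative at $\theta$. They are thus proportional, and $\phi_s$ is smooth on $[0,\pi]$. If $s$ were not in $\Lambda$, then (\ref{Green}) with $u=\pi$ and $r\in\Lambda$ would make $\phi_sw$ orthogonal to all polynomials in $\cos u$, which is impossible.
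\end{proof}

Let $\lb_1<\lb_2<\cdots$ be the positive zeroes, if any, and let $\mu_k$ be the largest point of $\Lambda$ not exceeding $\lb_k$. Lemma \ref{Lz} gives $\mu_k\le\lb_k<\mu_{k+1}$. Let $a_1<a_2<\cdots$ be the points of $\Lambda$ which are not among the $\mu_k$. We now split (\ref{Lap}) into a P\'olya frequency factor and a factor with interlacing zeroes and poles. Such splittings are familiar in the theory of bell-shaped functions, see \cite{Kw}.

\begin{Lemm}\label{Lf}
The sequence $(a_j)$ is infinite, and for some $C>0$ one has
\begin{equation}\label{fact}
\int_\rl e^{-sx}g(x)\,dx\;=\;C\,\prod_{j\ge1}\frac{1}{1-s^2/a_j^2}\;\prod_k\frac{1-s^2/\lb_k^2}{1-s^2/\mu_k^2}\cdot
\end{equation}
If $2\le n\le N$, then $\lb_k>a_{n-1}$ for every $k$ such that $\lb_k\ne\mu_k$.
\end{Lemm}

\begin{proof}
Choose $\rho\in(\sin(\theta/2),1)$. By (\ref{phi}), $|\phi_s(\theta)|$ is at most a constant times
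$$\Big(\sum_{j\ge0}\frac{(\tau+|s|)_j}{j!}\,\rho^j\Big)^2\;=\;(1-\rho)^{-2(\tau+|s|)}.$$
It is hence an entire function of $s^2$ of order at most $1/2$, and $\phi_s(\theta)=\phi_0(\theta)\prod_k(1-s^2/\lb_k^2)$ by Hadamard's theorem. Since $\Gamma(\tau+s)\Gamma(\tau-s)=\Gamma(\tau)^2\prod_{a\in\Lambda}(1-s^2/a^2)^{-1}$, we get (\ref{fact}). For $s=\ii y$, the second product in (\ref{fact}) is at least $(1+y^2/\mu_1^2)^{-1}$ by interlacing. As the Fourier transform of $g$ decreases faster than any power, the first product must have infinitely many factors.

For the last claim, let $\lb$ be the smallest positive zero outside $\Lambda$, say $\tau+m<\lb<\tau+m+1$. By Lemma \ref{Lz}, it is simple and it is the only zero in $[\tau+m,\tau+m+1]$. Therefore $c_mc_{m+1}>0$, and by the definition of $N$ there are at least $N-1$ indices $i<m$ with $c_i\ne0$. For such an index, $\tau+i$ is one of the $a_j$. Indeed, $\tau+i=\mu_k$ would imply $\lb_k<\lb$, hence $\lb_k=\tau+i$ and $c_i=0$. This shows $a_{n-1}<\lb$.
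\end{proof}

\subsection{The sufficient condition}

Let $2\le n\le N$. We set aside the $n$ poles $b_i=a_{n-1+i}$, $1\le i\le n$, in order to obtain strictness, and define
$$g_j\;=\;\prod_{i=j+1}^n(D+b_i)\,g,\qquad 0\le j\le n.$$
These are non-zero real-analytic Schwartz functions, with $g_j=R_{b_j}g_{j-1}$ and $g_n=g$.

We first show that $g_0\in\PF_n$. For $m\ge2n$, let $G_m$ be the Schwartz function whose Laplace transform on $\ii\rl$ is
$$C\,e^{s^2/m}\,\prod_{i=1}^n(s+b_i)\,\prod_{j\le m}\frac{1}{1-s^2/a_j^2}\;\prod_{k\le m}\frac{1-s^2/\lb_k^2}{1-s^2/\mu_k^2}\cdot$$
Gaussian densities belong to $\E_n$, since $\Delta_k[e^{-x^2/2}]=e^{-kx^2/2}\prod_{i<k}i!$. Up to a positive constant, $G_m$ is obtained from a Gaussian density by applying the operator
$$\Big(\prod_{k\le m,\ \lb_k\ne\mu_k}(D+\lb_k)R_{\mu_k}\Big)R_{a_1}\cdots R_{a_{n-1}},$$
its mirror image under $x\mapsto-x$, the operators $R_{a_j}$ for $2n\le j\le m$, and the mirror images of $R_{a_j}$ for $n\le j\le m$. The first two preserve $\E_n$ by Proposition \ref{Pkey} and Lemma \ref{Lf}, and the others by Lemma \ref{Lsm}. Hence $G_m\in\E_n\subset\PF_n$.

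At $s=\ii y$ the above transforms are bounded by $Cb_1\cdots b_n/(1+y^2/a_{2n}^2)$, and by (\ref{fact}) they converge to the transform of $g_0$. So $G_m\to g_0$ uniformly, and $g_0\in\PF_n$.

Lemma \ref{Lsm} (ii) now gives $g_j\in\PF_n\cap\E_j$ successively for $j=1,\dots,n$. Thus $g\in\E_n$, and (\ref{ETP}) concludes the proof. \qed

\section{Proof of part {\rm (c)}}

The first row of $B_\a(Y)$ contains $p_0p_kU_k$ for $1\le k\le n$. If $\a>1/n$, the entry with $k=\lfloor1/\a\rfloor+1$ is negative. For the remaining assertions we may assume $0<\a<1/n$, the two endpoints following by continuity. Then $U_1,\dots,U_n$ are positive. We set $\omega=e^{\ii\theta}$, and we denote by $A_{<i}$ the sum of the terms of degree less than $i$ in a polynomial $A$.

\subsection{Schur functions}

For $\sigma=(\sigma_1<\dots<\sigma_n)$, let $B_\sigma$ be the minor of $B_\a(Y)$ on the columns $\sigma$, and put $\nu(\sigma)=(\sigma_n-n,\dots,\sigma_1-1)$. We claim that
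\begin{equation}\label{Schur}
Z_\a(X,Y)\;=\;\frac{1}{p_0\cdots p_{n-1}}\,\sum_\sigma B_\sigma\,s_{\nu(\sigma)}(X).
\end{equation}
This is a variant of the formula of Lascoux \cite{L} used in \cite{S1}. To prove it, consider the linear map
$$W(A)(z)\;=\;\frac{A(\bar\omega z)P(\omega z)-A(\omega z)P(\bar\omega z)}{\omega-\bar\omega}\cdot$$
One has $W(z^l)=\sum_jp_jU_{j-l}z^{j+l}$. Since $U_{-k}=-U_k$, and with $P_j=P/(z+y_j)$, we find
$$W(P_{<i})\;=\;\sum_kB(i,k)z^k\qquad\mbox{and}\qquad W(P_j)\;=\;\frac{z\,\Ka(z,y_j)}{\prod_l\Ka(z,y_l)}\cdot$$
In the basis $1,z,\dots,z^{n-1}$, the family $(P_{<i})_{1\le i\le n}$ has determinant $p_0\cdots p_{n-1}$. The family $(P_j)$ has determinant $V_Y$, because $\det[P_j(x_i)]=V_XV_Y$ by Cauchy's double alternant. Hence
$$\frac{\det[W(P_j)(x_i)]}{V_Y}\;=\;\frac{\det[W(P_{<j})(x_i)]}{p_0\cdots p_{n-1}}\cdot$$
Dividing by $x_1\cdots x_nV_X$ and applying the Cauchy-Binet formula gives (\ref{Schur}). It remains to study the minors of $B_\a(Y)$.

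\subsection{Stable polynomials}

We call a polynomial stable if its coefficients are positive and it has no zero in $\{\Re s\ge0\}$. Set
$$E(z)\;=\;\sum_{j=0}^{n-1}p_jU_{n-j}z^j\qquad\mbox{and}\qquad F(z)\;=\;\sum_{j=1}^np_jU_jz^j.$$

\begin{Lemm}\label{Lst}
The polynomial $E(s^2)+F(s^2)/s$, of degree $2n-1$, is stable.
\end{Lemm}

\begin{proof}
We follow the Hermite-Biehler argument. From $U_{n-j}+\omega^nU_j=U_n\omega^j$ we get
$$U_nP(\omega z)=E(z)+\omega^nF(z),\qquad U_nP(\bar\omega z)=E(z)+\bar\omega^nF(z).$$
The left-hand sides have their zeroes in opposite open half-planes, so $E$ and $F$ are coprime. For $\Im z>0$ one has $|y_j+\bar\omega z|>|y_j+\omega z|$, whence
$$4\sin(n\theta)\,\Im\big(F(z)\overline{E(z)}\big)\;=\;U_n^2\big(|P(\bar\omega z)|^2-|P(\omega z)|^2\big)\;>\;0.$$
Thus $F/E$ maps the upper half-plane into itself, so that its poles are real and simple with negative residues. These poles are negative and $F(0)=0$. Hence $F/E=\gamma_0z+\sum_j\gamma_jz/(z+\rho_j)$ with positive $\gamma_j,\rho_j$. The quotient of our polynomial by $E(s^2)$ is then $1+\gamma_0s+\sum_j\gamma_js/(s^2+\rho_j)$, whose real part is at least $1$ when $\Re s\ge0$ and $E(s^2)\neq0$. At the zeroes of $E(s^2)$ the polynomial does not vanish, by coprimality.
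\end{proof}

Let $H=\sum_{j=0}^Mh_js^j$ be any stable polynomial of degree $M$, and let $H^{[j]}$ be its even or odd part according as $j$ is even or odd. Define
$$u_j\;=\;s^jH^{[j+1]},\qquad w_i\;=\;\sum_{j=0}^i(-1)^{i-j}h_ju_j\;=\;H^{[i]}_{<i+1}\,H^{[i+1]}-H^{[i+1]}_{<i+1}\,H^{[i]}.$$
Observe that $w_M=0$ and that $w_i+w_{i+1}=h_{i+1}u_{i+1}$ for $i<M$. We attach to $H$ the infinite column of polynomials
$$r(H)\;=\;(r_0,r_1,\dots)\;=\;(w_0,\dots,w_{M-1},u_{M+1},u_{M+2},\dots).$$

Routh's algorithm, see Chapter XV in \cite{G}, shows that every stable polynomial of degree $M+1$ can be written as $H^+=H+\kappa sH^{[M]}$, with $\kappa>0$ and $H$ stable of degree $M$. It is known to factorize the Hurwitz matrix, whose rows are essentially the $u_j$, into non-negative bidiagonal matrices. This proves the theorem of Asner and Kemperman \cite{A,Ke} that the Hurwitz matrix has non-negative minors, see \cite{H}. We show that such a factorization persists for the alternating sums $w_i$.

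\begin{Lemm}\label{LR}
One has $r(H^+)=L_M\,r(H)$, where $L_M$ is a non-negative upper bidiagonal matrix with positive diagonal. Its entry $(i,i+1)$ is positive when $i-M\in\{\dots,-4,-2\}\cup\{1,3,\dots\}$.
\end{Lemm}

\begin{proof}
Passing from $H$ to $H^+$ leaves $H^{[M]}$ unchanged and adds $\kappa sH^{[M]}$ to $H^{[M+1]}$. Inserting this in the definitions gives
$$u_i^+=u_i+\kappa u_{i+1}\quad\mbox{and}\quad w_i^+=w_i+\kappa h_iu_{i+1}\qquad\mbox{if $i-M$ is even,}$$
whereas $u_i^+=u_i$ and $w_i^+=w_i$ if $i-M$ is odd. Consequently,
$$r_i^+\;=\;\begin{cases}
r_i+\kappa h_ih_{i+1}^{-1}(r_i+r_{i+1})&\mbox{if $i<M$ and $i-M$ is even,}\\
\kappa h_Mr_M&\mbox{if $i=M$,}\\
r_i+\kappa r_{i+1}&\mbox{if $i>M$ and $i-M$ is odd,}\\
r_i&\mbox{otherwise.}
\end{cases}$$
This is the required form.
\end{proof}

\subsection{End of the proof}

Let $H$ be the polynomial of Lemma \ref{Lst}. The identity $U_{n-l}U_j-U_lU_{n-j}=U_nU_{j-l}$ gives, for $1\le i\le n$,
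$$r_{2i-2}\;=\;w_{2i-2}\;=\;s^{-1}(E_{<i}F-F_{<i}E)(s^2)\;=\;U_n\sum_kB(i,k)\,s^{2k-1}.$$
Routh's algorithm reduces $H$ in $2n-1$ steps to the constant $h_0$, for which one has $r(h_0)=h_0\,(s,0,s^3,0,\dots)$. Lemma \ref{LR} therefore yields
\begin{equation}\label{net}
B(i,k)\;=\;\frac{h_0}{U_n}\,\big(L_{2n-2}\cdots L_1L_0\big)_{2i-2,\,2k-2}.
\end{equation}
By the Cauchy-Binet formula, each minor of this product is a sum of non-negative weights, indexed by systems of non-colliding walkers. The walkers start at the row indices and end at the column indices. At each of the times $M=2n-2,\dots,0$ a walker stays or moves one unit to the right, and collects the corresponding entry of $L_M$ as a factor. In particular, all minors of $B_\a(Y)$ are non-negative.

To prove $B_\sigma>0$, we exhibit one system of positive weight. Walker $i$ starts at $2i-2$ and must travel the distance $d_i=2(\sigma_i-i)$, where $0\le d_1\le\dots\le d_n\le2n-2$. Let it move whenever Lemma \ref{LR} provides a positive entry, until it reaches its destination. Its position minus $M$ is initially even and non-positive, and grows by $2$ with each move. When this difference equals $0$ the walker waits once. After that the difference is odd and positive, and the walker is never delayed again.

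After $t$ steps, walker $i$ is hence at $2i-2+\min(d_i,t-\varepsilon)$ for some $\varepsilon\in\{0,1\}$ depending on $i$ and $t$. Since $d_i\le d_{i+1}$, consecutive walkers remain at least one unit apart, and all have arrived at $t=2n-1$. So $B_\sigma>0$, and (\ref{Schur}) gives the assertions on $Z_\a$. \qed

\begin{Rq}\label{R0}
For $\a=0$ and $Y=(1,\dots,1)$, the $n\times n$ minors are positive as well. Indeed, Borchardt's identity $\det[(x_i+y_j)^{-2}]=\det[(x_i+y_j)^{-1}]\,{\rm perm}[(x_i+y_j)^{-1}]$ gives $Z_0=n!\prod_i(1+x_i)^{n-1}$. By the dual Cauchy identity, every $s_\nu(X)$ with $\nu_1\le n-1$ occurs there with a positive coefficient, and (\ref{Schur}) applies by continuity.
\end{Rq}

\section{Open questions}

\subsection{The Izergin-Korepin polynomial}

Part (c) cannot be improved to Schur positivity in both sets of variables. For $n=3$, formula (\ref{Schur}) shows that the coefficient of $s_{(1,1,1)}(X)$ is
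$$U_2^2\,\big(s_{(2,1)}(Y)+(1-U_3)\,s_{(1,1,1)}(Y)\big),$$
and $U_3>1$ for $\a<1/4$. We do not know whether the coefficients in (\ref{Schur}) are always non-negative combinations of monomials in $Y$ when $\a\le1/n$. Nor do we know whether Schur positivity in $X$ persists at all the isolated values $\a=1/m$ with $m<n$. Conjecture 1 of \cite{S1}, on alternating sign matrices with a given number of negative entries, is not settled by our arguments either.

\subsection{Quadratic forms with real roots}

The kernel $(x^2+2cxy+y^2)^{-\tau}$ also makes sense for $c>1$, outside the range of \cite{S1}. There all Taylor coefficients alternate, but the Laplace transform has imaginary zeroes and the rule of Part (b) fails. For example, the quantity $\Delta_3[g](0)=-g''(0)(g(0)g^{(4)}(0)-g''(0)^2)$ has the sign of $2\tau+2-c$. It would be interesting to know whether the order is then determined by the signs of the numbers $\Delta_k[g](0)$.

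\section{Proof of the corollary}

Set $x=t\sqrt{1+|v|^2}$. The definition of $\a$ gives
$$t^2+|re-tv|^2\;=\;x^2+2\cos(\pi\a)\,xr+r^2,$$
so that $q_v(t,re)$ is a positive constant times $t\,\Kt(x,r)$, with $\tau=(d+1)/2$. The minors of the two kernels have the same signs, and the first assertion is Part (b). If $d\ge2$, then $\tau\ne1$. Since also $\a\ne0$, Part (a) leaves only $\a=1/2$, that is $\langle v,e\rangle=0$. \qed

\end{document}
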